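\documentclass[aps,prl,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Loschmidt Gap and Its Quantum-Classical Crossover in Systems with Critical Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the short-time Loschmidt gap of the kicked rotor with a singularity of order $\alpha$, for which West, Prosen and Kottos proposed two scaling laws with undetermined scaling functions. For every $\alpha<1$ we prove that the quantum echo obeys $F(2)\simeq J_0^2(\epsilon/\hbar)F(1)$. The error is uniform in the perturbation strength $\epsilon$, and at the critical point $\alpha=0$ it is smaller than any power of $\hbar$. We compute the classical scaling function and show that the quantum gap crosses over between the two laws, following the classical one for $1<\alpha<2$. We also find the semiclassical limit of the echo after any fixed number of kicks. The gap arises because the wavepacket is wrapped around the circle. It requires neither diffraction at the singularity nor criticality.
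\end{abstract}

\maketitle

Waves at an Anderson transition are neither extended nor localized, and their statistics is scale invariant \cite{EM}. Kicked rotors have long served as deterministic models of localization \cite{FGP}, and they can model the transition as well. A singular kicking potential gives the evolution operator power-law tails, and a logarithmic singularity produces multifractal states and critical level statistics \cite{GW}. This regime is known as \emph{critical chaos}. Its wavepacket dynamics \cite{CLG} and its field theory \cite{CL} have been developed more recently.

A sensitive probe of such dynamics is the Loschmidt echo \cite{GPSZ}. After $n$ kicks it reads
\begin{equation}
F(n)=|z_n|^2,\qquad z_n=\langle\phi|U_0^{-n}U_\epsilon^{\,n}|\phi\rangle ,
\end{equation}
where $U_\epsilon$ differs from the one-step operator $U_0$ by a perturbation of strength $\epsilon$. In smooth chaotic systems the echo has perturbative, golden-rule and Lyapunov regimes \cite{GPSZ,JP}. For critical random matrices, an algebraic decay was found in Ref.~\cite{NBK}.

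West, Prosen and Kottos \cite{WPK} discovered that a packet of width $\eta$ placed on a singularity of order $\alpha$ loses much of its echo at once. They called this drop, to the value $F_g=F(2)$, the echo gap. They estimated that the classical $F_g$ scales with $\eta^{3-\alpha}/\epsilon$, and found numerically that the quantum $F_g$ scales with $\eta^2/\epsilon$ for all the $\alpha$ they studied. They attributed the difference to diffraction and proposed the gap as a test of criticality. To our knowledge, neither scaling function has been determined, and the quantum law has not been derived.

In this Letter we obtain both. With $\sigma=\epsilon/\hbar$, kick strength $K$ and $y_+=\max(y,0)$,
\begin{equation}\label{main}
F_g\simeq\begin{cases}
\displaystyle f_{\rm cl}(\chi)=\int_0^1\!dx\int_{-\pi}^{\pi}\!\frac{d\theta}{2\pi}
\Big(1-\frac{|\sin\theta|}{\chi\,x^{2-\alpha}}\Big)_+ ,\quad
\chi=\frac{2\eta^{3-\alpha}}{\epsilon|K(1-\alpha)|}&\text{(classical)},\\[3mm]
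J_0^2(\sigma)\,F(1)&\text{(quantum, $\alpha<1$)}.
\end{cases}
\end{equation}
For minimal packets and $\alpha\le0$, the quantum line holds to all orders in $\hbar$, for every $\epsilon\le1$ and without any averaging. The two scaling laws are limits of one formula for the quantum gap, averaged over the initial momentum:
\begin{equation}\label{cross}
\overline{F_g}\simeq\sum_{m\in\mathbb Z}J_m^2(\sigma)\,|\mu(m\kappa)|^2,\qquad
\kappa=K\eta^{\alpha-1},\qquad \mu(t)=\int|g(x)|^2e^{-itV'(x)}dx .
\end{equation}
Here $g$ is the profile of the packet and $V$ is the potential. Finally, for $\alpha<1$ and any fixed $n$ and $\sigma$,
\begin{equation}\label{alln}
\lim_{\hbar\to0}F(n)=\Big|\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}
\exp\Big(-i\sigma\sum_{j=1}^{n-1}\cos q_j(\theta)\Big)\Big|^2 ,
\end{equation}
where $q_j(\theta)$ is the unperturbed classical orbit with $q_1=p_1=\theta$. The hypotheses of each result are stated with its proof.

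The factor $J_0^2$ is familiar from the echo of plane waves at quantum resonance \cite{WB}. An average of the same kind gives the state-averaged amplitude in the random-dynamics model of Ref.~\cite{GVW}. Equation (\ref{alln}) has the form of the dephasing representation \cite{VH}, which was applied to strong perturbations in Ref.~\cite{WCLP}. What is new here is that such formulas hold, with controlled errors, for a single localized packet from the second kick onward, in a system where a smooth semiclassical expansion is not available.

We use the model of Ref.~\cite{WPK},
\begin{equation}
H_0=\frac{p^2}{2}+KV(q)\sum_n\delta(t-n),\qquad
V(q)=\begin{cases}|q|^\alpha/\alpha,&\alpha\ne0,\\ \log|q|,&\alpha=0,\end{cases}
\end{equation}
with $-\pi<q\le\pi$ and $K\neq0$. In the notation of that work, $K=\alpha K_0$ for $\alpha\ne0$ and $K=K_0$ for $\alpha=0$. Thus $V'(q)={\rm sgn}(q)|q|^{\alpha-1}$ in all cases. When $V$ acts on a rescaled variable $x$, as in Eq.~(\ref{cross}), the same formula is used on the whole line. The classical map is
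\begin{equation}\label{map}
p_{n+1}=p_n-KV'(q_n),\qquad q_{n+1}=q_n+p_{n+1}.
\end{equation}
We work on the cylinder and return to the torus later. With $\hbar$ the effective Planck constant,
\begin{equation}
U_0=GB,\quad U_\epsilon=U_0P,\qquad
G=e^{-i\hat p^2/2\hbar},\quad B=e^{-iKV(q)/\hbar},\quad P=e^{-i\sigma\cos q}.
\end{equation}

The initial packet is $e^{ip_0q/\hbar}\phi(q)$, where $\phi(q)={\cal N}\eta^{-1/2}g(q/\eta)$, $\|g\|_2=1$, and the normalization ${\cal N}$ tends to $1$ as $\eta\to0$. We factor out the plane wave, so that $\hat p=p_0-i\hbar\partial_q$ acts on periodic functions. The ordinary rotor has $p_0\in\hbar\mathbb Z$, and other values describe a quasi-momentum. An overline denotes the average over $p_0\in[0,2\pi)$. Packets with $\eta^2\propto\hbar$ are called minimal. All the amplitudes below are matrix elements of unitary operators, so a small change of $\phi$ in norm changes them by at most a comparable amount.

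We begin with the classical gap. It is the fraction of the box $|q|\le\eta$, $|p-p_0|\le\eta$ that returns to the box under the two-step echo map \cite{WPK,VP}. The perturbation is the kick $p\to p+\epsilon\sin q$. Composing the maps gives exactly
\begin{equation}\label{echo}
q'=q-s,\qquad p'=p+\epsilon\sin q+s+K[V'(q-s)-V'(q)],\qquad s=\epsilon\sin\theta,
\end{equation}
where $\theta=q+p+\epsilon\sin q-KV'(q)$. Averaging over $p_0$ at fixed $q$ and $p-p_0$ makes $\theta$ exactly uniform on the circle.

Take $\alpha<2$, $\alpha\ne1$, and let $\eta\to0$ and $\epsilon/\eta\to0$ at fixed $\chi$. If $K$ is fixed, the second limit follows from the first. For $q=\eta x$ with $x\ne0$, Eq.~(\ref{echo}) gives
\[
\frac{q'-q}{\eta}\to0,\qquad \frac{|p'-p|}{2\eta}\to\frac{|\sin\theta|}{\chi|x|^{2-\alpha}} .
\]
An interval of length $2\eta$ shifted by $p'-p$ overlaps itself in the fraction $(1-|p'-p|/2\eta)_+$. Dominated convergence then gives the first line of Eq.~(\ref{main}).

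The integral can be evaluated. Put $\beta=2-\alpha$. For $\chi\le1$ we expand the density $(2/\pi)(1-y^2)^{-1/2}$ of $y=|\sin\theta|$. For $\chi\ge1$ we use $\int_0^1\min(1,ax^{-\beta})dx=(\beta a^{1/\beta}-a)/(\beta-1)$, valid for $0\le a\le1$. The result is
\begin{equation}\label{fcl}
f_{\rm cl}(\chi)=\begin{cases}
\displaystyle\frac2\pi\sum_{j\ge0}\binom{2j}{j}
\frac{4^{-j}\chi^{2j+1}}{(2j+1)(2j+2)[1+(2j+1)\beta]},&\chi\le1,\\[4mm]
\displaystyle1-\frac1{\beta-1}\left[\frac{\beta\,\Gamma(\frac12+\frac1{2\beta})}{\sqrt\pi\,\Gamma(1+\frac1{2\beta})}\,\chi^{-1/\beta}-\frac2{\pi\chi}\right],&\chi\ge1 .
\end{cases}
\end{equation}
At small $\chi$, $f_{\rm cl}\simeq\chi/[\pi(3-\alpha)]$. This confirms the exponent of Ref.~\cite{WPK} and corrects its prefactor by a factor $4$ (by $4/3$ for $\alpha=0$). For $\alpha<1$ the function approaches $1$ as $\chi^{-1/(2-\alpha)}$. A collapse of data for different $\alpha$ can therefore only be approximate.

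We turn to the quantum gap. Let $S=e^{i\hat p}$, so that $(S\phi)(q)=e^{ip_0}\phi(q+\hbar)$. It commutes with $G$, and $G^{-1}e^{imq}G=e^{im^2\hbar/2}e^{imq}S^m$. Hence, for all integers $m,l$,
\begin{equation}\label{alg}
U_0^{-1}e^{imq}S^lU_\epsilon=e^{im^2\hbar/2}e^{imq}D_{m+l}(q)S^{m+l},\qquad
D_k(q)=e^{-iK[V(q+k\hbar)-V(q)]/\hbar-i\sigma\cos(q+k\hbar)} .
\end{equation}
We insert $P=\sum_m(-i)^mJ_m(\sigma)e^{imq}$ into $z_2=\langle\phi|U_0^{-1}PU_\epsilon|\phi\rangle$ and obtain
\begin{equation}\label{exact}
z_2=\sum_m(-i)^mJ_m(\sigma)e^{imp_0+im^2\hbar/2}A_m,\qquad
A_m=\int\phi^*(q)\phi(q+m\hbar)e^{imq}D_m(q)\,dq .
\end{equation}
The $A_m$ do not depend on $p_0$, and they satisfy $|A_m|\le1$ and $A_0=z_1$. By Parseval's identity,
\begin{equation}\label{pars}
\overline{F_g}=\sum_mJ_m^2(\sigma)|A_m|^2\ \ge\ J_0^2(\sigma)F(1).
\end{equation}
Equations (\ref{alg})--(\ref{pars}) are exact for any potential.

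The precise form of the quantum line of Eq.~(\ref{main}) is as follows. \emph{Fix $\alpha<1$, $K$, a Schwartz function $g$ and any $\nu>0$. For all small $\eta$, all $\hbar\le\eta$, all $0\le\epsilon\le\min(1,\hbar/\eta^2)$ and all $p_0$,}
\begin{equation}\label{bound}
|z_2-J_0(\sigma)z_1|\le\frac{C\delta}{\sqrt{1+\sigma}},\qquad
|F_g-J_0^2(\sigma)F(1)|\le\frac{C\delta}{1+\sigma},\qquad
\delta=\begin{cases}\eta^\nu,&\alpha\le0,\\ \eta^\nu+\hbar^{1/\alpha-1},&0<\alpha<1.\end{cases}
\end{equation}
Positive constants $C,c$ depend only on $\alpha$, $K$, $g$ and the orders of the powers and derivatives involved. Since $1/(1+\sigma)$ is the size of the envelope of $J_0^2$, the error stays small relative to this envelope deep in the non-perturbative regime.

To prove Eq.~(\ref{bound}), note first that $\sigma\le\eta^{-2}$, so terms smaller than every power of $\eta$ may be dropped. We may thus cut $\phi$ off smoothly to $|q|<q_*$, with a constant $q_*\le1$ chosen below. We may also drop the terms with $|m|\hbar>\pi$, for which $|J_m(\sigma)|\le(e\sigma/2|m|)^{|m|}\le(e/2\pi)^{|m|}$. For the remaining $m\ne0$, put $s=m\hbar$ and write $A_m=\int u\,e^{i\Theta}dq$ with
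\[
u=\phi^*(q)\phi(q+s)e^{-i\sigma\cos(q+s)},\qquad \Theta=mq-K[V(q+s)-V(q)]/\hbar .
\]
Let $r$ and $R$ be the smaller and the larger of $|q|$ and $|q+s|$. On the support of $u$ we have $R<q_*$, so the shift does not wrap around the circle.

The differences $\Delta_j=V^{(j)}(q+s)-V^{(j)}(q)$, $j\ge1$, obey
\begin{equation}\label{diff}
|\Delta_1|\ge c\,|s|\,r^{\alpha-1}/R,\qquad |\Delta_j|\le C|s|\,r^{\alpha-j}/R .
\end{equation}
Indeed, if $q$ and $q+s$ have the same sign, $|\Delta_j|$ is a constant times $r^{\alpha-j}[1-(r/R)^{j-\alpha}]$, and the bracket is comparable to $1-r/R=|s|/R$. If the signs differ, then $R\le|s|\le2R$, $|\Delta_1|=r^{\alpha-1}+R^{\alpha-1}$ and $|\Delta_j|\le Cr^{\alpha-j}$.

In particular $|K\Delta_1|/\hbar\ge c|m|R^{\alpha-2}$. This exceeds $2|m|$ if $q_*$ is small enough, and then $\Theta'=m-K\Delta_1/\hbar$ never vanishes. Define $\rho=[q^{-2}+(q+s)^{-2}]^{-1/2}$, a smooth substitute for $r$, and $\lambda=\rho\,\Theta'$. For all $j,M\ge0$,
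\begin{equation}\label{symb}
|\lambda|\ge\frac{c|m|r^\alpha}{R},\qquad
|\lambda^{(j)}|\le\frac{C|\lambda|}{r^j},\qquad
|\rho^{(j)}|\le Cr^{1-j},\qquad
|u^{(j)}|\le\frac{C}{r^j\eta\,(1+R/\eta)^{M}} .
\end{equation}
The first two bounds follow from Eq.~(\ref{diff}). The last uses the rapid decay of $g$, together with $r/\eta\le R/\eta$ and $r^j|\partial_q^j\sigma\cos(q+s)|\le\sigma R^2\le(R/\eta)^2$ for $j\ge1$.

Now $e^{i\Theta}=(1+\lambda^2)^{-1}(1-i\lambda\rho\,\partial_q)e^{i\Theta}$. An integration by parts therefore replaces $u$ by
\[
\frac{u}{1+\lambda^2}+i\,\partial_q\frac{\lambda\rho u}{1+\lambda^2}.
\]
The boundary terms at $q=0$ and $q=-s$ vanish because $\rho$ does. By Eq.~(\ref{symb}), the new amplitude obeys the same derivative bounds as the old one, with an extra factor $(1+|\lambda|)^{-1}$. After $k$ steps,
\begin{equation}\label{ibp}
|A_m|\le C\int\frac{dq}{\eta}\,(1+R/\eta)^{-M}\,(1+|m|r^\alpha/R)^{-k}.
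\end{equation}

If $\alpha\le0$, or on the set where $r\ge|s|$, we have $r^\alpha\ge cR^\alpha$. The last factor is then at most $C(R^{1-\alpha}/|m|)^k$. Taking $M$ large and using $R\ge|q|$, this part of the integral is at most $C(\eta^{1-\alpha}/|m|)^k$.

There remains the set $r<|s|$ when $0<\alpha<1$. There $|s|/2\le R\le2|s|$, so $|m|r^\alpha/R\ge r^\alpha/2\hbar$. Moreover $\int_0^\infty(1+r^\alpha/2\hbar)^{-k}dr=C\hbar^{1/\alpha}$ if $k\alpha>1$. Taking $k$ large, we arrive at
\begin{equation}\label{Am}
|A_m|\le\frac{C\eta^\nu}{(1+|m|)^2}+\frac{C\hbar^{1/\alpha}/\eta}{(1+|m|\hbar/\eta)^2},
\end{equation}
where the second term is present only for $0<\alpha<1$.

To sum over $m$ we use, for $b\ge1$,
\begin{equation}\label{bes}
\sum_m|J_m(\sigma)|\,(1+|m|/b)^{-2}\le Cb\,(1+\sigma)^{-1/2}.
\end{equation}
This is immediate for $\sigma\le1$. For $\sigma>1$, the terms with $|m|\le\sigma/2$ are covered by the standard stationary-phase bound $|J_m(\sigma)|\le C\sigma^{-1/2}$. For the others, the Cauchy--Schwarz inequality and $\sum_mJ_m^2=1$ give the bound $(\sum_{|m|>\sigma/2}b^2/m^2)^{1/2}\le Cb\sigma^{-1/2}$. We apply Eq.~(\ref{bes}) to the two terms of Eq.~(\ref{Am}), with $b=1$ and $b=\eta/\hbar$. By Eq.~(\ref{exact}) this gives the first inequality of Eq.~(\ref{bound}). The second follows because $|J_0(\sigma)|\le C(1+\sigma)^{-1/2}$.

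For a Gaussian packet of variance $\eta^2$, expanding $\cos q$ gives $F(1)=(1+\sigma^2\eta^4)^{-1/2}+O(\eta^2)$. For minimal packets and $\epsilon\ll1$, the quantum scaling function is thus $J_0^2(\epsilon/\hbar)$. This refines the law of Ref.~\cite{WPK} in two ways. First, the scaling variable is $\hbar/\epsilon$. It appeared there as $\eta^2/\epsilon$ because $\eta^2$ was tied to $\hbar$, but squeezing the packet leaves the gap unchanged as long as $\hbar\le\eta\ll1$ and $\sigma\eta^2\ll1$. Second, for large $\sigma$,
\begin{equation}
J_0^2(\sigma)=\frac{\hbar}{\pi\epsilon}\,[1+\sin2\sigma]+O(\sigma^{-2}).
\end{equation}
The linear law therefore holds only after averaging over oscillations. At the zeros of $J_0$, beginning with $\sigma\approx2.405$, the echo is extinguished up to the error in Eq.~(\ref{bound}).

We next derive the crossover. \emph{For any $\alpha$ and any normalized $g\in L^2$, the difference between the two sides of Eq.~(\ref{cross}) tends to zero, uniformly in $K$, when $(1+\sigma)\max(\eta,\hbar/\eta)\to0$.} For minimal packets this condition means $\epsilon\ll\eta\ll1$.

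Both sides are continuous in the $L^2$ norm of $g$, uniformly in all parameters. We may therefore take $g$ smooth, with compact support away from $x=0$. Since $\sum_mm^2J_m^2=\sigma^2/2$, the terms with $|m|>M(1+\sigma)$ have total weight below $M^{-2}$. For the other terms, $d=m\hbar/\eta$, $m\eta$ and $\sigma\eta^2$ tend to zero uniformly. Setting $q=\eta x$ in Eq.~(\ref{exact}), we find
\begin{equation}\label{Alim}
A_m=e^{-i\sigma}\int|g(x)|^2\exp\Big(-it\,\frac{V(x+d)-V(x)}{d}\Big)dx+o(1),\qquad t=m\kappa .
\end{equation}
The integral tends to $\mu(t)$ uniformly on $|t|\le T$. For $\alpha\ne1$, $V''$ has no zeros on the support of $g$. One integration by parts then shows that both the integral and $\mu(t)$ are $O(1/T)$ for $|t|>T$. For $\alpha=1$ they coincide once $d$ is small. Hence $A_m=e^{-i\sigma}\mu(m\kappa)+o(1)$ uniformly. Inserting this into Eq.~(\ref{pars}) and letting $M\to\infty$ proves Eq.~(\ref{cross}).

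At fixed $K$ there are three regimes. For $\alpha<1$ we have $|\kappa|\to\infty$. Then $\mu(m\kappa)\to0$ for $m\ne0$ by the Riemann--Lebesgue lemma, and only $J_0^2$ survives. For $\alpha=1$ and even $g$ we have $\mu(t)=\cos t$. The addition theorem $\sum_mJ_m^2(\sigma)e^{imy}=J_0(2\sigma\sin\frac y2)$ gives
\begin{equation}
\overline{F_g}\to\tfrac12\,[1+J_0(2\sigma\sin K)] .
\end{equation}
For $1<\alpha<2$ we have $\kappa\to0$, and the gap opens when $\tau=\sigma|\kappa|$ is of order one. By the same addition theorem, the distribution of $m/\sigma$ under the weights $J_m^2$ tends to that of $\sin\theta$. For minimal packets at fixed $\tau$,
\begin{equation}\label{clq}
\overline{F_g}\to\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,|\mu(\tau\sin\theta)|^2,\qquad
\tau=\frac{|K|\epsilon\,\eta^{\alpha-1}}{\hbar}\propto\frac1\chi .
\end{equation}
The quantum gap now scales with the \emph{classical} variable. Equation (\ref{clq}) also applies at the critical point $\alpha=0$ if the kicks are weak, $\eta^2\ll|K|\ll\eta$.

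Even the classical prefactor is recovered. Take $|g|^2=1/2$ on $[-1,1]$, and let the classical box be one Planck cell, $4\eta^2=2\pi\hbar$. Then $\tau=\pi/(|1-\alpha|\chi)$. The variable $V'(x)$ has a density of bounded variation, so $\mu(t)=O(1/|t|)$. For large $\tau$, Plancherel's identity reduces Eq.~(\ref{clq}) to
\[
\frac1{\pi\tau}\int|\mu(t)|^2dt=\frac2\tau\int\frac{|g|^4}{|V''|}\,dx=\frac{\chi}{\pi(3-\alpha)},
\]
which is the leading term of Eq.~(\ref{fcl}).

We now pass to later times. \emph{Equation (\ref{alln}) holds for every $\alpha<1$, $K\ne0$ and normalized $g\in L^2$, uniformly in $p_0$, when $\eta\to0$ and $\hbar/\eta\to0$ at fixed $n$ and $\sigma$.} The proof follows the limits of off-diagonal matrix elements, as in Ref.~\cite{RU}. It removes neighborhoods of the singularities, as is done for discontinuous quantum maps \cite{DBDE}.

We first show that the orbit $q_j(\theta)$ avoids the singular set $\Sigma=\{0,\pi\}$ for all but countably many $\theta$. Suppose that it first meets $\Sigma$ at a time $k\ge2$. The representatives $x_j\in(-\pi,\pi]$ of the $q_j$ satisfy
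\[
x_0=0,\qquad x_1=\theta,\qquad x_{j+1}=2x_j-x_{j-1}-KV'(x_j)+2\pi n_j
\]
for some integers $n_j$. Fix these integers and let $\theta$ range over the real line. Then $x_k$ is analytic on the open set where $x_1,\dots,x_{k-1}\ne0$. This set omits $\theta=0$, so each of its components has a finite endpoint.

Let $j\le k-1$ be the first index for which $x_j$ vanishes at that endpoint. As the endpoint is approached, $|x_{j+1}|\to\infty$, because $V'$ diverges at zero. Since $V'$ vanishes at infinity, the recursion gives $x_{j+i}/x_{j+1}\to i$ for $i=1,\dots,k-j$. Thus $x_k$ is unbounded, hence nonconstant, on each component, and its level sets are countable. There are only countably many choices of $k$ and of the $n_j$, which proves the assertion.

We claim that for all $k\ge1$, all integers $l$, all $\sigma$ and all continuous periodic $w$,
\begin{equation}\label{ind}
\langle U_0^k\phi|\,w(q)S^l\,|U_\epsilon^k\phi\rangle\to
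e^{-i\sigma}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w(q_k)\,e^{ilp_k}
\exp\Big(-i\sigma\sum_{j=1}^{k-1}\cos q_j\Big).
\end{equation}
By uniform approximation it suffices to take $w=e^{imq}$. For $k=1$, Eq.~(\ref{alg}) shows that the left side equals $e^{i(m+l)p_0}A_{m+l}+o(1)$. By Eq.~(\ref{Alim}) and $|\kappa|\to\infty$, this tends to $e^{-i\sigma}\delta_{m+l,0}$. So does the right side, because $q_1=p_1=\theta$.

Assume Eq.~(\ref{ind}) at time $k$. By Eq.~(\ref{alg}), the left side at time $k+1$ is
\[
e^{im^2\hbar/2}\langle U_0^k\phi|\,e^{imq}D_{m+l}(q)S^{m+l}\,|U_\epsilon^k\phi\rangle .
\]
Write $D_{m+l}=\xi D_{m+l}+(1-\xi)D_{m+l}$, where $0\le\xi(q)\le1$ is continuous and vanishes near $\Sigma$. The second part contributes at most $\|(1-\xi)U_0^k\phi\|$. By Eq.~(\ref{ind}) with $\sigma=0$ and $l=0$, the square of this norm tends to $\int[1-\xi(q_k)]^2d\theta/2\pi$. This vanishes as $\xi\to1$, since almost every orbit avoids $\Sigma$.

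The first part, $\xi D_{m+l}$, converges uniformly to $\xi\,e^{-iK(m+l)V'(q)-i\sigma\cos q}$. We apply Eq.~(\ref{ind}), let $\xi\to1$, and use
\[
mq_k+(m+l)[p_k-KV'(q_k)]=mq_{k+1}+lp_{k+1}.
\]
This gives Eq.~(\ref{ind}) at time $k+1$. The choice $w=1$, $l=0$ proves Eq.~(\ref{alln}).

The independence of the potential found at $n=2$ ends at the next kick, since $q_2=2\theta-KV'(\theta)$. Expanding $e^{-i\sigma\cos q_2}$ in a Fourier series shows that the limit of $F(3)$ tends to $J_0^4$ as $|K|\to\infty$. As $K\to0$ it tends instead to $|\sum_mi^mJ_mJ_{2m}|^2=J_0^4+11\sigma^6/768+O(\sigma^8)$.

Equation (\ref{alln}), and with it $F_g\to J_0^2(\sigma)$, also holds on the torus for minimal packets with a Schwartz profile. There $q=2\pi j/N$ and $\hbar=2\pi L/N$, with $L$ fixed and $LN$ even. We take $p_0\in\hbar\mathbb Z$ and give $V(0)$ any finite value. The identity (\ref{alg}) and the induction are unchanged, so we need only $A_m\to0$ for fixed $m\ne0$.

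The integral (\ref{Alim}) becomes a normalized sum over sites $j$ with $|j|\asymp Y=\eta N/2\pi$. Its phase $\varphi(j)$ obeys $|\varphi^{(i)}|\asymp|\kappa|Y^{-i}$ for every $i\ge1$, and $|\kappa|\asymp Y^{1-\alpha}$. Under this condition on the derivatives, van der Corput's estimate (Ref.~\cite{GK}, Theorem 2.9) states that on any subinterval of a dyadic range of such $j$, and for any $k\ge2$,
\[
\Big|\sum_je^{-i\varphi(j)}\Big|\le CY\big[(|\kappa|Y^{-k})^{1/(2^k-2)}+|\kappa|^{-1}\big].
\]
This is $o(Y)$ for $k>1-\alpha$. Summation by parts removes the weight $|g|^2$ and gives $A_m\to0$.

Reference \cite{WPK} also observed that the gap is reproduced when the eigenphases of $G$ are replaced by random phases $\vartheta_j$. We can now see why. Take these phases independent and uniform, and let $b_j$ and $b'_j$ be the momentum amplitudes of $B\phi$ and $BP\phi$. Then
\[
z_2=\sum_{j,k}b_j^*\,(-i)^{j-k}J_{j-k}(\sigma)\,e^{i(\vartheta_j-\vartheta_k)}b'_k .
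\]
The diagonal terms add up to $J_0(\sigma)z_1$. The off-diagonal phase factors are orthonormal random variables. For integrable $g$,
\begin{equation}\label{rp}
\mathbb E\,|z_2-J_0(\sigma)z_1|^2=\sum_{j\ne k}|b_j|^2J_{j-k}^2(\sigma)|b'_k|^2
\le\max_j|b_j|^2\le\frac{\|\phi\|_1^2}{2\pi}=O(\eta).
\end{equation}
This holds for \emph{every} potential, including $V=0$. The agreement with the random-phase model therefore carries no information about criticality.

Nor is diffraction at the singularity needed. The amplitude $z_2=\langle B\phi|G^{-1}PG|BP\phi\rangle$ involves $V$ only on the support of $\phi$. If $g$ vanishes near the origin, the singularity can be smoothed out with no change at all in $F_g$, and Eq.~(\ref{bound}) still holds. For a Gaussian packet, rounding $V$ inside $|q|<\gamma\eta$ changes $z_2$ by $O(\sqrt\gamma)$. The singular point itself enters Eq.~(\ref{Am}) only through the small term $\hbar^{1/\alpha}/\eta$.

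The origin of the discrepancy can be read from Eqs.~(\ref{echo}) and (\ref{pars}). In both theories the second perturbing kick transfers a momentum $s$. Classically $s=\epsilon\sin\theta$ is continuous, while quantum mechanically $s=m\hbar$ with probability $J_m^2$. For a minimal packet the echo survives if $|s|\lesssim\eta^{3-\alpha}/|K|\sim\hbar/|\kappa|$. When $|\kappa|\ll1$ this window contains many quanta, and the classical law holds. When $|\kappa|\gg1$, the first kick and the free flight wrap the packet many times around the circle. The window then contains only $s=0$, which has zero classical probability but quantum probability $J_0^2$.

In conclusion, we have determined both scaling functions of the Loschmidt gap and proved the quantum law, to all orders in $\hbar$ at the critical point. The quantum gap follows the Bessel law for $\alpha<1$ and the classical scaling for $1<\alpha<2$, and the single parameter $K\eta^{\alpha-1}$ controls the crossover. Since the gap is the same for all $\alpha<1$, it does not single out the Anderson transition. Our results concern a fixed number of kicks. Whether the echo reveals criticality at times that grow as $\hbar\to0$ is not decided here.

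\end{document}
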